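\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{conjectureH}{Hartshorne Conjecture in codimension two}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\def\nP{\mathbf{P}}
\def\nA{\mathbf{A}}
\def\nC{\mathbf{C}}
\def\nQ{\mathbf{Q}}
\def\nZ{\mathbf{Z}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}

\title[Rank two bundles in every dimension]{Rank two bundles on smooth varieties with the \\ rational cohomology of a complete intersection}
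\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{14J60, 14M07, 14M10}
\keywords{Hartshorne conjecture, rank two vector bundle, small codimension, Lefschetz theorem, Quot scheme}

\begin{abstract}
In every dimension $n \geq 3$, we construct indecomposable rank two vector bundles on smooth simply connected projective varieties which have Picard group $\nZ$ and the rational cohomology of $\nP^n$ outside the middle degree. The Chern classes can be prescribed arbitrarily, and the bundles can be taken stable whenever $c_1^2<4c_2$. Thus the analogue of Hartshorne's conjecture in codimension two fails for such varieties, however large the dimension is.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We work over the complex numbers. By theorems of Barth and Larsen (see \cite[Section 3.2]{positivity}), a smooth subvariety of small codimension in projective space has the topology of a complete intersection in low degrees. This is the main evidence for Hartshorne's conjecture on complete intersections. Its first case is, through the Serre construction, a statement about vector bundles.

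\begin{conjectureH}[{\cite{Hartshorne}}]
For $n \geq 7$, every smooth subvariety of codimension two in $\nP^n$ is a complete intersection. Equivalently, every rank two vector bundle on $\nP^n$ is a direct sum of line bundles.
\end{conjectureH}

The conjecture is known when the degree or the canonical class is small, by work of Ran \cite{Ran}, Ballico--Chiantini \cite{BC}, and Holme--Schneider \cite{HS}. Park \cite{Park} gave a short proof in the Fano and Calabi--Yau cases and improved the degree bound in arbitrary codimension, and Fedorov \cite{Fedorov} has since proved the Barth--Ionescu conjecture on varieties of degree less than their dimension. In large degree, no mechanism is known that would force a rank two bundle to split.

\medskip

It is tempting to look for such a mechanism in the cohomology of the ambient space. Indecomposable rank two bundles are easy to find in every dimension if $b_2 \geq 2$, and Grassmannians of lines give examples with $b_2=1$ and $b_4=2$. On simply connected manifolds with $b_2=b_4=1$, which were studied in the Fano case by Mu\~{n}oz--Occhetta--Sol\'{a} Conde \cite{MOS}, they have been almost as scarce as on $\nP^n$. There are the Horrocks--Mumford bundle on $\nP^4$ \cite{HM} and the homogeneous bundles on the two fivefolds of type $G_2$ (see \cite{MOS, Ottaviani}), but we know of no example in the literature in dimension six or more. In this note, we show that examples exist in all dimensions, and with all Chern classes.

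\medskip

Let $f \colon X \to \nP^n$ be a finite morphism from a smooth projective variety of dimension $n \geq 3$, and let $H$ be the class of $\sO_X(1)=f^*\sO_{\nP^n}(1)$. We call $X$ a \emph{Lefschetz cover} of $\nP^n$ if the following hold:\\[3pt]
\indent $(a)$ $X$ is simply connected, and $\Pic(X)=\nZ H$.\\[3pt]
\indent $(b)$ $f^* \colon H^i(\nP^n, \nQ) \to H^i(X, \nQ)$ is an isomorphism for all $i \neq n$.\\[3pt]
\indent $(c)$ $H^i(X, \sO_X(m))=0$ whenever $0<i<n$ and $m \in \nZ$.\\[3pt]
Smooth complete intersections, with a general linear projection, are the basic examples.

\begin{theorem}\label{thm:main}
Let $n \geq 3$, and let $c_1, c_2$ be arbitrary integers. There are a Lefschetz cover $X$ of $\nP^n$ and an indecomposable rank two vector bundle $F$ on $X$ such that
$$
c_1(F)=c_1H~~\text{ and }~~c_2(F)=c_2H^2
$$
in the Chow ring of $X$, and $H^i(X, F(m))=0$ whenever $0<i<n$ and $m \in \nZ$. Moreover:\\[3pt]
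$(1)$ The pair $(X,F)$ can always be chosen so that $F$ is not semistable.\\[3pt]
$(2)$ If $c_1^2<4c_2$, then it can also be chosen so that $F$ is stable.
\end{theorem}

Here stability means slope stability. Part $(1)$ applies to $c_1=c_2=0$, and it answers negatively the analogue for Lefschetz covers of the Grauert--Schneider problem \cite{GS} on the splitting of unstable bundles. Part $(2)$ says that every pair of integers satisfying the strict Bogomolov inequality comes from a stable bundle.

\medskip

We next turn to subvarieties. On $\nP^n$, a smooth subcanonical and projectively normal subvariety of codimension two is a complete intersection (cf. \cite{EG}); this is the last step of Park's proof. The main numerical tool of \cite{HS} is the positivity of Segre classes. It shows that a globally generated rank two bundle with Chern classes $aH$ and $dH^2$ on an $n$-fold satisfies
\begin{equation}\label{eq:segre}
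a^2 \geq 4d\cos^2\frac{\pi}{n+1} \geq 4d\left(1-\frac{\pi^2}{(n+1)^2}\right)
\end{equation}
(see Remark \ref{rem:segre}). On Lefschetz covers the criterion fails, and \eqref{eq:segre} is optimal except for the constant $\pi^2$.

\begin{theorem}\label{thm:codim2}
Let $n \geq 3$.\\[3pt]
$(1)$ Every $X$ as in Theorem \ref{thm:main} contains a smooth connected subvariety $Y$ of codimension two which is not the complete intersection of two divisors, although $N_{Y/X}$ is ample, $K_Y$ is a multiple of $H|_Y$, and $H^i(X, \sI_{Y}(m))=0$ for $1 \leq i \leq n-2$ and $m \in \nZ$.\\[3pt]
$(2)$ Some Lefschetz cover of $\nP^n$ carries a globally generated rank two bundle with Chern classes $aH$ and $dH^2$, where
$$
a=n(n+2)~~\text{ and }~~a^2=4d\left(1-\frac{1}{(n+1)^2}\right).
$$
\end{theorem}

These results do not settle Hartshorne's conjecture itself. Our varieties differ from complete intersections in their integral cohomology (Remark \ref{rem:integral}), and we do not know whether they can be taken to be Fano. What the theorems show is that the conjecture cannot be deduced, in any dimension, from smoothness and the properties $(a)$, $(b)$, $(c)$ of the ambient space.

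\medskip

The construction starts from the space $Q$ of triples $(\theta, v_1, v_2)$ up to conjugation, where $\theta$ is an $n \times n$ matrix and the vectors $v_1, v_2$ generate $\nC^n$ as a $\nC[\theta]$-module. This is a Quot scheme of the affine line. It is smooth, it has the rational cohomology of $\nP^n$, and the relations between $v_1$ and $v_2$ give a rank two bundle on it. However, $Q$ is not projective. The locus where $\theta$ is nilpotent is projective, but it is singular in codimension two. To get both properties at once, we take the $\nC^*$-bundle $C$ of the determinant line bundle of $Q$, which is a rational homology sphere (Lemma \ref{lem:sphere}), and form a fiber bundle $W \to \nP^n$ with fiber $C$ in which $\theta$ is twisted by $\sO(1)$. For suitable twists, $W$ is an open subset of a projective variety whose complement has codimension greater than $n$. A general linear section of dimension $n$ then lies in $W$, so it is smooth and projective, and it inherits the low degree topology of $W$.

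Several ingredients are classical. The space $Q$ is the moduli space of controllable linear systems with two inputs; the charts and cells that we use are due to Hazewinkel--Kalman \cite{HK} and Helmke \cite{Helmke} (see also \cite{Bader}). Its nilpotent locus is a Schubert variety in the affine Grassmannian, studied by Mitchell \cite{Mitchell}. Mohan Kumar \cite{Kumar} built rank two bundles on $\nP^4$ in positive characteristic from a bundle with a twisted endomorphism. Avoiding a bad locus by a general linear section is the idea of the Godeaux--Serre construction \cite{Serre}.

\medskip

Section \ref{sec:inv} constructs $W$ and the bundle on it. Theorem \ref{thm:main} is proved in Section \ref{sec:proof1}, and Theorem \ref{thm:codim2} in Section \ref{sec:proof2}.

\section{Invariants of a matrix and two vectors}\label{sec:inv}

\subsection{The space of cyclic triples}\label{subsec:cyclic}
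Here we allow any $n \geq 2$. The group $\GL_n$ acts on $V_n=\End(\nC^n) \oplus \nC^n \oplus \nC^n$ by $g \cdot (\theta, v_1, v_2)=(g\theta g^{-1}, gv_1, gv_2)$. Put
$$
S_n:=\nC[V_n]^{\SL_n}.
$$
By the first fundamental theorem of invariant theory (\cite[Chapter II]{Weyl}; cf. \cite[Section 12]{Procesi}), the algebra $S_n$ is generated by the coefficients of $\det(t-\theta)=t^n+a_1t^{n-1}+\cdots+a_n$ and by the \emph{brackets}
$$
\det(\theta^{i_1}v_1, \ldots, \theta^{i_j}v_1, \theta^{k_1}v_2, \ldots, \theta^{k_{n-j}}v_2),
$$
where $0 \leq j \leq n$, $0 \leq i_1<\cdots<i_j$, and $0 \leq k_1<\cdots<k_{n-j}$. We call $j$ the \emph{type} of the bracket. The bracket of type $j$ with the smallest exponents is
\begin{equation}\label{eq:xj}
x_j:=\det(v_1, \theta v_1, \ldots, \theta^{j-1}v_1, v_2, \theta v_2, \ldots, \theta^{n-j-1}v_2).
\end{equation}

A triple is \emph{cyclic} if $\nC[\theta]v_1+\nC[\theta]v_2=\nC^n$. Let $V_n^{\circ} \subseteq V_n$ be the set of cyclic triples. If a triple is cyclic and $j=\dim \nC[\theta]v_1$, then $v_2$ generates the $(n-j)$-dimensional module $\nC^n/\nC[\theta]v_1$, so $x_j \neq 0$. Hence $V_n^{\circ}$ is the union of the open sets $\{x_j \neq 0\}$ for $0 \leq j \leq n$. On the $j$-th of them, the vectors in \eqref{eq:xj} form a basis. The triple is determined by this basis and by the coordinates of $\theta^jv_1$ and $\theta^{n-j}v_2$ in it, and these coordinates are arbitrary. This gives an equivariant isomorphism
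\begin{equation}\label{eq:chart}
\{x_j \neq 0\} \cong \GL_n \times Q_j,~~\text{ where } Q_j \cong \nA^{2n}.
\end{equation}
In particular, $\Spec S_n[1/x_j] \cong \nC^* \times Q_j$. Therefore
$$
C:=\Spec S_n \setminus \{x_0=\cdots=x_n=0\}
$$
is a smooth variety of dimension $2n+1$, and $V_n^{\circ} \to C$ is a Zariski locally trivial principal $\SL_n$-bundle. Likewise, the $Q_j$ glue to a smooth variety $Q=V_n^{\circ}/\GL_n$, and $C \to Q$ is a principal $\nC^*$-bundle.

\begin{lemma}\label{lem:finite}
The ring $S_n$ is a Cohen--Macaulay domain of dimension $2n+1$. It is a finite module over $\nC[a_1, \ldots, a_n, x_0, \ldots, x_n]$, which is a polynomial ring.
\end{lemma}

\begin{proof}
We have just computed the dimension. The ring of invariants of a linear representation of a reductive group is Cohen--Macaulay by Hochster--Roberts \cite{HR}. By Hilbert's theorem on the null cone (see \cite[Section 2.4]{DK}), such a ring is finite over the subalgebra generated by some homogeneous invariants as soon as every common zero of these invariants has $0$ in the closure of its orbit.

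So suppose that all $a_k$ and all $x_j$ vanish at $(\theta, v_1, v_2)$. Then $\theta$ is nilpotent and the triple is not cyclic. Choose a basis $e_1, \ldots, e_n$ with $\theta e_i \in \langle e_1, \ldots, e_{i-1} \rangle$ for all $i$ and $v_1, v_2 \in \langle e_1, \ldots, e_{n-1} \rangle$. The diagonal one-parameter subgroup of $\SL_n$ with weights $n-1, n-2, \ldots, 1, -\binom{n}{2}$ contracts the triple to $0$. This proves finiteness, and algebraic independence follows by counting dimensions.
\end{proof}

\begin{lemma}\label{lem:sphere}
We have $\pi_1(C)=\pi_2(C)=0$, and $H^i(C, \nQ)=0$ for $1 \leq i \leq 2n$.
\end{lemma}

\begin{proof}
A triple is not cyclic exactly when some $\theta$-stable hyperplane contains $v_1$ and $v_2$. For a fixed hyperplane this imposes $(n-1)+2$ linear conditions, and hyperplanes depend on $n-1$ parameters. Thus $V_n \setminus V_n^{\circ}$ has complex codimension at least two, so $\pi_1(V_n^{\circ})=\pi_2(V_n^{\circ})=0$. Since $\SL_n$ is connected and simply connected, the first assertion follows from the homotopy sequence of $V_n^{\circ} \to C$.

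Let $\Sigma_j \subseteq Q$ be the locus where $\dim \nC[\theta]v_1=j$. It lies in $Q_j$, where it is defined by the vanishing of the last $n-j$ coordinates of $\theta^jv_1$. Thus $\Sigma_j \cong \nA^{n+j}$. As each union $\Sigma_0 \cup \cdots \cup \Sigma_j$ is closed, the closures of the $\Sigma_j$ form a basis of the Borel--Moore homology of $Q$. By Poincar\'{e} duality, $Q$ has the same Betti numbers as $\nP^n$.

By Lemma \ref{lem:finite}, the $a_k$ and $x_j$ define a finite surjective morphism $\varphi \colon Q \to \nA^n \times \nP^n$ between smooth varieties. Since $\varphi_*\varphi^*$ is multiplication by $\deg \varphi$, the map $\varphi^*$ is injective on rational cohomology, hence bijective. The $\nC^*$-bundle $C \to Q$ is the pullback of $\nA^n \times (\nA^{n+1} \setminus 0) \to \nA^n \times \nP^n$. Comparing the Gysin sequences, we see that $C$ has the rational cohomology of $\nA^{n+1} \setminus 0$.
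\end{proof}

\subsection{A rank two bundle}\label{subsec:bundle}
From now on $n \geq 3$. Fix integers $c_1, c_2, b$, and put
$$
p(t):=t^2-c_1t+c_2, \qquad b_1:=b, \qquad b_2:=c_1-n-b,
$$
$$
\xi:=c_2-\binom{n}{2}-n(b_1+b_2)-b_1b_2.
$$
Let $\nC^* \times \GL_n$ act on $(\nA^{n+1} \setminus 0) \times V_n^{\circ} \times \nC^*$ by
$$
(\lambda, g) \cdot (z, \theta, v_1, v_2, u)=\big(\lambda z,~ \lambda g\theta g^{-1},~ \lambda^{b_1}gv_1,~ \lambda^{b_2}gv_2,~ \lambda^{\xi}\det(g)^{-1}u\big).
$$
The action is free. Let $W$ be the quotient, and let $\pi \colon W \to \nP^n$ be the map given by $z=(z_0, \ldots, z_n)$. Normalizing $z_i=1$ and $u=1$ identifies $\pi^{-1}\{z_i \neq 0\}$ with $\nA^n \times C$. So $W$ is a smooth variety of dimension $3n+1$, and $\pi$ is a Zariski locally trivial fibration with fiber $C$. Write $\sO_W(1)=\pi^*\sO_{\nP^n}(1)$ and $h=c_1(\sO_W(1))$.

The standard representation of $\GL_n$ defines a vector bundle $M$ of rank $n$ on $W$. The sections of $M(k)$ are the $\nC^n$-valued functions on which $(\lambda, g)$ acts by $\lambda^kg$. Thus $\theta$ is a map $M(-1) \to M$, each $v_i$ is a map $\sO_W(-b_i) \to M$, and $u$ is an isomorphism $\det M \cong \sO_W(\xi)$. Since our triples are cyclic, we have an exact sequence
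\begin{equation}\label{eq:E}
0 \longrightarrow E \longrightarrow M(-1) \oplus \sO_W(-b_1) \oplus \sO_W(-b_2) \xrightarrow{~(\theta,\, v_1,\, v_2)~} M \longrightarrow 0,
\end{equation}
where $E$ is a vector bundle of rank two. Put $F_W:=E^{\vee}$. The projection $E \to \sO_W(-b_1)$ gives a section
$$
s \in H^0(W, F_W(-b)).
$$

The action also defines a grading of $S_n$. Let $\phi \in S_n$ be nonzero and homogeneous of degrees $q_0, q_1, q_2$ in $\theta, v_1, v_2$. Then $q=(q_1+q_2)/n$ is an integer, and $u^q\phi$ is $\GL_n$-invariant. It is a section of $\sO_W(\deg \phi)$, where
$$
\deg \phi:=q_0+b_1q_1+b_2q_2+\xi q.
$$

\begin{lemma}\label{lem:chern}
We have the following:\\[3pt]
$(1)$ $c_1(F_W)=c_1h$ and $c_2(F_W)=c_2h^2$ in the Chow ring of $W$.\\[3pt]
$(2)$ $\deg a_k=k$ and $\deg x_j=p(b+j)$. Every other bracket of type $j$ has degree greater than $p(b+j)$.
\end{lemma}

\begin{proof}
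$(1)$ Let $\mu_1, \ldots, \mu_n$ be the Chern roots of $M$, so that $\sum \mu_i=\xi h$. Up to terms of degree at least three,
$$
\frac{c(M^{\vee}(1))}{c(M^{\vee})}=\prod_{i=1}^n \left(1+\frac{h}{1-\mu_i}\right)=1+nh+\left(\binom{n}{2}+\xi\right)h^2.
$$
By \eqref{eq:E}, we obtain $c(F_W)$ on multiplying by $(1+b_1h)(1+b_2h)$. The definitions of $b_2$ and $\xi$ give the assertion.

$(2)$ Using $\binom{n}{2}=\binom{j}{2}+\binom{n-j}{2}+j(n-j)$, we compute
$$
\deg x_j=\binom{j}{2}+\binom{n-j}{2}+jb_1+(n-j)b_2+\xi=c_2-(b_1+j)(b_2+n-j)=p(b+j).
$$
The other statements are clear.
\end{proof}

We shall need local frames of $E$. For a cyclic triple, consider the module of relations
$$
\Lambda=\{(P_1, P_2) \in \nC[t]^2 \mid P_1(\theta)v_1+P_2(\theta)v_2=0\},
$$
which has colength $n$ in $\nC[t]^2$. Writing $P_i=P_i(0)+t\widetilde{P}_i$, we get a map from $\Lambda$ to the fiber of $E$:
\begin{equation}\label{eq:Lambda}
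(P_1, P_2) \longmapsto \big(\widetilde{P}_1(\theta)v_1+\widetilde{P}_2(\theta)v_2,~ P_1(0),~ P_2(0)\big).
\end{equation}
It kills $t\Lambda$, and it is surjective because the triple is cyclic. Where $x_j \neq 0$, the expressions of $\theta^jv_1$ and $\theta^{n-j}v_2$ in the basis \eqref{eq:xj} give two relations
\begin{equation}\label{eq:frame}
y'=(A_1, A_2)~~\text{ and }~~y''=(B_1, B_2).
\end{equation}
Here $A_1$ is monic of degree $j$, $B_2$ is monic of degree $n-j$, $\deg B_1<j$, and $\deg A_2<n-j$. The $2n$ free coefficients are, up to sign, the coordinates on $Q_j$ in \eqref{eq:chart}. As $A_1B_2-A_2B_1$ is monic of degree $n$, the relations $y', y''$ generate a submodule of colength $n$, which must be $\Lambda$. Hence their images under \eqref{eq:Lambda} form a basis of the fiber of $E$.

\begin{lemma}\label{lem:zero}
The zero scheme $Z_W \subseteq W$ of $s$ is smooth of codimension two. It is defined by a homogeneous ideal of $S_n$, which is the kernel of a surjective homomorphism $\rho \colon S_n \to S_{n-1}$ with $\rho(a_1)=a_1$ and $\rho(x_1)=\pm x_0$.
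\end{lemma}

\begin{proof}
In the frame \eqref{eq:frame}, the section $s$ has components $A_1(0)$ and $B_1(0)$. For $j=0$ we have $A_1=1$, and for $j \geq 1$ these components are two of the coordinates on $Q_j$. So in each chart $\nA^n \times C$ of $W$ we have $Z_W=\nA^n \times Z_C$, where $Z_C \subseteq C$ is smooth of codimension two.

Define an $\SL_{n-1}$-equivariant morphism $\iota \colon V_{n-1} \to V_n$ by
$$
\iota(\theta', v_1', v_2')=\left( \begin{pmatrix} \theta' & v_1' \\ 0 & 0 \end{pmatrix}, \begin{pmatrix} 0 \\ 1 \end{pmatrix}, \begin{pmatrix} v_2' \\ 0 \end{pmatrix} \right),
$$
and let $\rho=\iota^*$. Then $\rho(a_k)=a_k$ for $k<n$. On the image of $\iota$ we have $\theta^{i+1}v_1=(\theta')^iv_1'$ and $\theta^iv_2=(\theta')^iv_2'$. So every bracket of $S_{n-1}$ is, up to sign, the image of a bracket of $S_n$ having $v_1$ as a column. In particular, $\rho$ is surjective and $\rho(x_1)=\pm x_0$.

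By \eqref{eq:E}, the section $s$ vanishes at a cyclic triple if and only if $v_1 \notin \theta(\nC^n)+\nC v_2$. This holds on the image of $\iota$. Conversely, if it holds, then $\theta(\nC^n)+\nC v_2$ is a hyperplane complementary to $\nC v_1$, and the triple is $\SL_n$-conjugate to one in the image of $\iota$. Since $V_{n-1} \to \Spec S_{n-1}$ is surjective, $Z_C=C \cap \Spec S_{n-1}$ as sets, and hence as schemes because both sides are reduced. Finally, $Z_C$ is a dense open subset of $\Spec S_{n-1}$ and is stable under the $\nC^*$-action defining the grading. Therefore $\ker \rho$ is homogeneous.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

\noindent We keep the notation of Subsection \ref{subsec:bundle} and assume that
\begin{equation}\label{eq:positive}
p(b+j)>0~~\text{ for all $0 \leq j \leq n$}.
\end{equation}
By Lemma \ref{lem:chern} $(2)$, all the generators of $S_n$ then have positive degree. Put
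$$
R:=S_n[z_0, \ldots, z_n]~~\text{ with $\deg z_i=1$},~~\text{ and }~~\overline{W}:=\Proj R.
$$
By Lemma \ref{lem:finite}, $R$ is a Cohen--Macaulay domain and $\overline{W}$ is a projective variety of dimension $3n+1$. The open set $\{z_i \neq 0\}$ of $\overline{W}$ is $\nA^n \times \Spec S_n$. Thus $W$ is the complement in $\overline{W}$ of
$$
\{z_0=\cdots=z_n=0\} \cup \{x_0=\cdots=x_n=0\},
$$
and the sheaf associated with $R(m)$ restricts to $\sO_W(m)$ for every $m$. The first of the two closed sets is $\Proj S_n$, which has dimension $2n$. The second has dimension at most $2n$, because $R/(x_0, \ldots, x_n)$ is finite over $\nC[a_1, \ldots, a_n, z_0, \ldots, z_n]$. So
\begin{equation}\label{eq:boundary}
\dim (\overline{W} \setminus W) \leq 2n.
\end{equation}

Choose $\ell \geq 2$ such that the degree $\ell$ part $R_{\ell}$ embeds $\overline{W}$ in a projective space. Take general $g_1, \ldots, g_{2n+1} \in R_{\ell}$, and put
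$$
X:=\Proj R/(g_1, \ldots, g_{2n+1}).
$$
By \eqref{eq:boundary}, $X$ is contained in $W$. By Bertini's theorem, it is a smooth irreducible projective variety of dimension $n$. Let $f=\pi|_X$, $H=h|_X$, and $F=F_W|_X$. Since $\ell H$ is very ample, $f \colon X \to \nP^n$ is finite.

\begin{proposition}\label{prop:lefschetz}
$X$ is a Lefschetz cover of $\nP^n$.
\end{proposition}

\begin{proof}
We use the Lefschetz theorem for quasi-projective varieties \cite[Part II, Section 1.2]{GM}: if $U$ is a smooth connected locally closed subvariety of a projective space and $L$ is a general linear subspace of codimension $c$, then $\pi_i(U \cap L) \to \pi_i(U)$ is bijective for $i<\dim U-c$ and surjective for $i=\dim U-c$. Applied to $U=W$ and $c=2n+1$, it shows that $X \subseteq W$ induces isomorphisms on $\pi_i$ and on $H^i$, with any coefficients, for $i<n$.

The fiber of $\pi \colon W \to \nP^n$ is $C$. By Lemma \ref{lem:sphere}, $\pi$ induces isomorphisms on $\pi_1$ and $\pi_2$, and, by the Leray spectral sequence, on rational cohomology in degrees at most $2n$. As $n \geq 3$, it follows that $X$ is simply connected and that $H^2(X, \nZ)=\nZ H$. The exponential sequence then gives $\Pic(X)=\nZ H$, which proves $(a)$. We also get $(b)$ for $i<n$. For $i>n$, the Betti numbers of $X$ and $\nP^n$ agree by Poincar\'{e} duality, and $f^*$ is injective because $f$ is finite and surjective.

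Finally, $g_1, \ldots, g_{2n+1}$ is part of a homogeneous system of parameters of $R$, so $R/(g_1, \ldots, g_{2n+1})$ is Cohen--Macaulay of dimension $n+1$. The comparison of sheaf cohomology with local cohomology gives $(c)$, as well as
\begin{equation}\label{eq:ringX}
\bigoplus_{m \in \nZ} H^0(X, \sO_X(m))=R/(g_1, \ldots, g_{2n+1}).
\end{equation}
This completes the proof.
\end{proof}

By Lemma \ref{lem:zero} and Bertini's theorem, the zero scheme $Z=Z_W \cap X$ of $s|_X$ is smooth of codimension two. So there is an exact sequence
\begin{equation}\label{eq:koszul}
0 \longrightarrow \sO_X(b) \longrightarrow F \longrightarrow \sI_Z(c_1-b) \longrightarrow 0.
\end{equation}
Put $R':=S_{n-1}[z_0, \ldots, z_n]$, viewed as a graded quotient of $R$ through $\rho$. It is a Cohen--Macaulay domain of dimension $3n$ by Lemma \ref{lem:finite}. As the $g_i$ are general, $R'/(g_1, \ldots, g_{2n+1})$ is Cohen--Macaulay of dimension $n-1 \geq 2$. Its $\Proj$ is $Z$, by Lemma \ref{lem:zero} and the inclusion $X \subseteq W$. Hence
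\begin{equation}\label{eq:ringZ}
\bigoplus_{m \in \nZ} H^0(Z, \sO_Z(m))=R'/(g_1, \ldots, g_{2n+1}),
\end{equation}
and $H^i(Z, \sO_Z(m))=0$ for $1 \leq i \leq n-3$ and all $m$.

\begin{lemma}\label{lem:acm}
$H^i(X, F(m))=0$ whenever $0<i<n$ and $m \in \nZ$.
\end{lemma}

\begin{proof}
By \eqref{eq:ringX} and \eqref{eq:ringZ}, all restriction maps $H^0(X, \sO_X(m)) \to H^0(Z, \sO_Z(m))$ are surjective. Together with $(c)$ and the vanishing on $Z$, this gives $H^i(X, \sI_Z(m))=0$ for $1 \leq i \leq n-2$. By \eqref{eq:koszul}, the same holds for $F(m)$. Since $F^{\vee} \cong F(-c_1)$ and $K_X$ is a multiple of $H$, the case $i=n-1$ is Serre dual to the case $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any $b$ satisfying \eqref{eq:positive}, the variety $X$ is a Lefschetz cover by Proposition \ref{prop:lefschetz}, and $F$ has the required Chern classes and cohomology by Lemmas \ref{lem:chern} and \ref{lem:acm}. It remains to choose $b$.

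\medskip

$(1)$ Take $b>c_1/2$ so large that $p(t)>0$ for all real $t \geq b$. Then \eqref{eq:positive} holds, and \eqref{eq:koszul} shows that $F$ is not semistable. Suppose that $F$ decomposes. As $\Pic(X)=\nZ H$, we have $F \cong \sO_X(\alpha) \oplus \sO_X(\beta)$. Comparing Chern classes, $\alpha$ and $\beta$ are the roots of $p$, so they are smaller than $b$. Then $H^0(X, F(-b))=0$, contradicting \eqref{eq:koszul}.

\medskip

$(2)$ If $c_1^2<4c_2$, then $p$ is positive on the real line, so \eqref{eq:positive} holds for every $b$. Take $b=\lceil c_1/2 \rceil-1$. As $\Pic(X)=\nZ H$, stability means that $H^0(X, F(-k))=0$ for all $k \geq b+1$. By \eqref{eq:koszul}, it suffices to show that
$$
H^0(X, \sI_Z(m))=0~~\text{ for $m \leq c_1-2b-1$}.
$$
The bound $c_1-2b-1$ is $0$ if $c_1$ is odd and $1$ if $c_1$ is even. The vanishing is clear for $m \leq 0$, since $Z$ is nonempty. So let $c_1$ be even and $m=1$. As $\ell \geq 2$, formulas \eqref{eq:ringX} and \eqref{eq:ringZ} identify $H^0(X, \sI_Z(1))$ with the kernel of $R_1 \to R_1'$. We have
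$$
\deg x_j=p(b+j)=(j-1)^2+\left(c_2-\frac{c_1^2}{4}\right) \geq (j-1)^2+1.
$$
By Lemma \ref{lem:chern} $(2)$, $R_1$ is therefore contained in the span of $z_0, \ldots, z_n, a_1, x_1$. Their images $z_0, \ldots, z_n, a_1, \pm x_0$ in $R'$ are linearly independent, so the kernel is zero. Thus $F$ is stable, and in particular indecomposable.
\end{proof}

\begin{remark}\label{rem:integral}
For these varieties, $(b)$ fails with integer coefficients when $n \geq 5$. Indeed, a general fiber of $Q \to \nA^n$ is $(\nP^1)^n$, with one factor for each eigenvalue of $\theta$. The closure of $\Sigma_{n-k}$ cuts out on it the $k$-th elementary symmetric function of the $n$ hyperplane classes. So if $\eta \in H^2(Q, \nZ)$ is the class of the divisor $\{x_n=0\}$, then $\eta^k$ is $k!$ times a generator of $H^{2k}(Q, \nZ)$. The Gysin sequence gives $H^3(C, \nZ)=0$ and $H^4(C, \nZ)=\nZ/2$. By the Leray spectral sequence and the Lefschetz theorem, $\nZ H^2$ has index two in $H^4(X, \nZ)$. We do not know whether indecomposable rank two bundles exist in large dimension on varieties satisfying the integral form of $(b)$.
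\end{remark}

\section{Proof of Theorem \ref{thm:codim2}}\label{sec:proof2}

\noindent The second part of the theorem rests on explicit generators of $F$.

\begin{lemma}\label{lem:gg}
Assume that $c_1=n$, $b=0$, and $4c_2>n^2$. Then $F(c_2)$ is globally generated.
\end{lemma}

\begin{proof}
Here \eqref{eq:positive} holds, $b_1=b_2=0$, and $\xi=c_2-\binom{n}{2}$. For $0 \leq j \leq n+1$, Cramer's rule gives a linear relation $y_j \in \Lambda$ among the $n+1$ vectors
$$
v_1, \theta v_1, \ldots, \theta^{j-1}v_1,~ v_2, \theta v_2, \ldots, \theta^{n-j}v_2.
$$
The coefficient of $\theta^iv_1$ or $\theta^iv_2$ is, up to sign, the bracket of the other $n$ vectors. It has degree $e_j-i$, where
$$
e_j=\xi+\binom{j}{2}+\binom{n+1-j}{2} \leq \xi+\binom{n+1}{2}=c_2+n.
$$
By \eqref{eq:Lambda}, $y_j$ therefore defines a global section of $E(e_j)$ on $W$. Where $x_j \neq 0$, we have $y_{j+1}=\pm x_jy'$ and $y_j=\pm x_jy''$ in the notation of \eqref{eq:frame}, so these two sections span the fiber of $E$. Hence $\bigoplus_j \sO_W(-e_j) \to E$ is surjective. As $\sO_W(1)$ is globally generated, so is $E(c_2+n) \cong F_W(c_2)$.
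\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim2}]
$(1)$ Choose $k$ such that $G=F(k)$ is ample and globally generated, and write $\det G=\sO_X(a)$. The zero scheme $Y$ of a general section of $G$ is nonempty and smooth of codimension two. Its normal bundle $G|_Y$ is ample, and $K_Y=(K_X+aH)|_Y$ is a multiple of $H|_Y$. The exact sequence
\begin{equation}\label{eq:Y}
0 \longrightarrow \sO_X \longrightarrow G \longrightarrow \sI_Y(a) \longrightarrow 0
\end{equation}
and the vanishing of the intermediate cohomology of $\sO_X$ and $F$ give $H^i(X, \sI_Y(m))=0$ for $1 \leq i \leq n-2$ and all $m$. In particular, $Y$ is connected.

Suppose that $Y$ is the complete intersection of two divisors, of classes $\alpha H$ and $\beta H$. Comparing determinants of the normal bundle gives $\alpha+\beta=a$. The Koszul complex is then a nonsplit extension of $\sI_Y(a)$ by $\sO_X$ with middle term $\sO_X(\alpha) \oplus \sO_X(\beta)$. Since $H^1(X, \sO_X(-a))=H^2(X, \sO_X(-a))=0$, we have
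$$
\Ext^1(\sI_Y(a), \sO_X) \cong H^0(Y, \det N_{Y/X}(-a))=H^0(Y, \sO_Y)=\nC.
$$
The extension \eqref{eq:Y} is also nonsplit, so $G \cong \sO_X(\alpha) \oplus \sO_X(\beta)$. This contradicts the indecomposability of $F$.

\medskip

$(2)$ Apply Proposition \ref{prop:lefschetz} and Lemma \ref{lem:gg} with $c_1=n$, $c_2=n(n+1)/2$, and $b=0$. The globally generated bundle $F(c_2)$ has Chern classes $aH$ and $dH^2$ with
$$
a=n+2c_2=n(n+2)~~\text{ and }~~d=c_2(c_2+n+1)=\frac{n(n+1)^2(n+2)}{4}.
$$
Thus $a^2/4d=n(n+2)/(n+1)^2$, as required.
\end{proof}

\begin{remark}\label{rem:segre}
We recall why \eqref{eq:segre} holds. We may assume that $a^2<4d$. The Chern roots are then $\sqrt{d}\,e^{\pm i\psi}H$ with $0<\psi \leq \pi/2$, and $a=2\sqrt{d}\cos \psi$. The $k$-th complete symmetric function of the roots is
$$
d^{k/2}\,\frac{\sin((k+1)\psi)}{\sin \psi}\,H^k.
$$
For a globally generated bundle, this Segre class has nonnegative degree for all $k \leq n$, which forces $(n+1)\psi \leq \pi$. The bundle in Theorem \ref{thm:codim2} $(2)$ has $\sin \psi=1/(n+1)$.
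\end{remark}

\end{document}
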